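\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\Ak}{\mathcal A_k}
\newcommand{\dA}{\,\mathrm dA}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\fv}{\bm f}
\newcommand{\Fv}{\bm F}
\newcommand{\gv}{\bm g}
\newcommand{\pv}{\bm p}
\newcommand{\qv}{\bm q}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Imm}{Im}
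\newcommand{\step}[1]{\medskip\noindent\emph{#1}\ }

\begin{document}
\title[Deficiencies with respect to subspaces]{Deficiencies of holomorphic curves with respect to linear subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $f\colon\C\to\PP^n$ be a linearly non-degenerate holomorphic curve, and
let $\delta_k$ be its deficiency with respect to a finite union of subspaces
of codimension $k$. Cartan's method gives $\delta_k\le(n+1)/k$. In 2014
Eremenko asked for the best upper bound and recorded the conjecture that
$\delta_2\le1$ for $n=2$. We show that the best bound is comparable to
$\log(e(n+1)/k)$, with absolute constants, and that it equals $(n+1)/k$
exactly when $n+1=2k$. We also disprove the conjecture: a plane curve of
order two can have three points whose deficiencies add up to more than one.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

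For the notation and basic results of Nevanlinna theory we refer to
\cite{Hay64}. The model for our problem is the defect relation in the
following form. If $f$ is a nonconstant meromorphic function and
$A\subset\PP^1$ is finite, then
\[
 \liminf_{r\to\infty}\frac1{T(r,f)}\cdot\frac1{2\pi}\int_{-\pi}^{\pi}
 \log\frac1{\dist(f(re^{i\theta}),A)}\,\mathrm d\theta\le2,
\]
where $\dist$ is the chordal distance. The constant does not depend on $A$,
and it is attained by $e^z$. We ask what replaces it when $A$ is a finite
union of linear subspaces of $\PP^n$.

Let $f\colon\C\to\PP^n$ be a holomorphic curve with a reduced
representation $\fv=(f_0,\ldots,f_n)$, normalized by $\|\fv(0)\|=1$. Its
characteristic $T(r)=T(r,f)$ is the mean of $\log\|\fv\|$ over $|z|=r$. All
curves in this paper are \emph{linearly non-degenerate}, that is, the $f_j$
are linearly independent. We denote by $N_1(r)$ the counting function of the
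zeros of their Wronskian.

Let $A$ be a finite set of hyperplanes with empty intersection. No general
position is assumed. For $1\le k\le n$, let $A_k$ be the union of all
intersections of members of $A$ that have codimension $k$, and put
\[
 m_k(r)=\frac1{2\pi}\int_{-\pi}^{\pi}
 \log\frac1{\dist(f(re^{i\theta}),A_k)}\,\mathrm d\theta,\qquad
 \delta_k=\delta_k(f,A)=\liminf_{r\to\infty}\frac{m_k(r)}{T(r)}.
\]
Every finite union of subspaces of codimension $k$ lies in some $A_k$. For
$k=n$, the quantity $\delta_n$ is at least the sum of the usual deficiencies
$\delta(a,f)$ of the points $a\in A_n$.

Proximity to subspaces of higher codimension was first studied by H.~and
J.~Weyl \cite{WW38} and by Ahlfors \cite{Ahl41}. The functions $m_k$ were
introduced by Eremenko, who put the Second Main Theorem of Cartan
\cite{Car33} in the following form \cite[Theorem~1]{Ere14}.

\begin{thmA}\label{thm:A}
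As $r\to\infty$ outside a set of finite length,
\[
 m_1(r)+\cdots+m_n(r)+N_1(r)\le(n+1+o(1))T(r).
\]
\end{thmA}

Define
\[
 \DD(n,k)=\sup_{f,A}\delta_k(f,A).
\]
Since $m_1\ge\cdots\ge m_n\ge0$, Theorem~\ref{thm:A} gives
\begin{equation}\label{eq:cartan}
 \DD(n,k)\le\frac{n+1}k.
\end{equation}
We know of no earlier improvement of \eqref{eq:cartan} valid for all curves.
The problem of finding the exact upper bounds for the $\delta_k$ is posed at
the end of \cite[Section~3]{Ere14}, together with the following conjecture.

\begin{conj}\label{conj}
If $n=2$, then $\delta_2\le1$.
\end{conj}

Our main result determines $\DD(n,k)$ up to an absolute factor. In
particular, for hyperplanes the bound $n+1$ is replaced by $C\log(n+1)$.

\begin{thm}\label{thm:main}
There are absolute constants $c,C>0$ such that, for $1\le k\le n$,
\[
 c\log\frac{e(n+1)}k\le\DD(n,k)\le C\log\frac{e(n+1)}k.
\]
\end{thm}

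No restriction is placed on the growth of the curve or on the number of
hyperplanes. Because of the constant $C$, the theorem improves
\eqref{eq:cartan} only when $n/k$ is large. The next result covers all
dimensions.

\begin{thm}\label{thm:gap}
Equality holds in \eqref{eq:cartan} if and only if $n+1=2k$.
\end{thm}

Finally, Conjecture~\ref{conj} is false, even for the sum of the individual
deficiencies.

\begin{thm}\label{thm:example}
There is a linearly non-degenerate curve $f\colon\C\to\PP^2$ of order two
such that the three coordinate points satisfy
$\delta(a_1,f)+\delta(a_2,f)+\delta(a_3,f)>1$.
\end{thm}

Thus $1<\DD(2,2)<3/2$. We do not find the exact value of $\DD(n,k)$ when
$n+1\ne2k$, and the gap in Theorem~\ref{thm:gap} is obtained by compactness
and is not explicit.

The upper estimates are based on a recent paper of Eremenko and Zhang
\cite{EZ26} on curves with few inflection points. They deduced from the
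universal Pl\"ucker coordinates of Karp and Purbhoo \cite{KP26} that the
zeros of the Wronskian control all members of a space of polynomials at
once. They then carried this over to rescaled curves by Taylor
approximation. We use their idea in three ways.
\begin{enumerate}
\item The control extends to the Wronskians of all $k$-dimensional
subspaces, with no loss in the exponent (Proposition~\ref{prop:minors}).
\item Near most points, it prevents any of these Wronskians from growing
much over a relative distance of order $k/n$. The three circles theorem
connects this scale with the unit scale, and produces the logarithm in
Theorem~\ref{thm:main}.
\item A curve that is nearly extremal for \eqref{eq:cartan} has few
inflection points. The compactness result of \cite{EZ26} then gives an
algebraic equation with holomorphic coefficients, whose roots have
multiplicities $k$ and $n+1-k$. This leads to Theorem~\ref{thm:gap}.
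\end{enumerate}

The logarithmic loss has an analog in Hayman's theorem on the minimum
modulus of entire functions of large order \cite{Hay52}. The test function
in Section~\ref{sec:upper} is a variant of the classical use of harmonic
measure in a sector; compare \cite{Beu49}. The example in
Theorem~\ref{thm:example} uses thin channels, in the spirit of Arakelian's
construction \cite{Ara66}.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} fixes the notation and selects the radii.
Section~\ref{sec:poly} deals with spaces of polynomials, and
Section~\ref{sec:local} derives an estimate in a disk. The upper bound in
Theorem~\ref{thm:main} is proved in Section~\ref{sec:upper}, and the strict
inequality in Theorem~\ref{thm:gap} in Section~\ref{sec:gap}. All examples
are in Section~\ref{sec:examples}.

\section{Analytic preliminaries}\label{sec:prelim}

We write $D(a,R)$ for an open disk, $D_R=D(0,R)$, and $\mathrm dA$ for area
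measure. The letters $c,C$ denote positive absolute constants, and $c_n,C_n$
denote positive constants depending on $n$. Their values may change from
line to line. The symbols $O$ and $o$ may also depend on $f$ and $A$.

\subsection{Linear forms and the logarithmic coordinate}

Identify each hyperplane of $A$ with a linear form $L$ of norm one. Let
$\Ak$ be the set of linearly independent $k$-element subsets of $A$. For a
nonzero vector $\bm v$, put
\[
 \Lambda(\bm v)=\max_{S\in\Ak}\ \min_{L\in S}\
 \log\frac{\|\bm v\|}{|L\bm v|}\ge0.
\]
Then $\Lambda(\bm v)=-\log\dist([\bm v],A_k)+O(1)$. If $\gv$ is a
holomorphic vector function, $W_S(\gv)$ denotes the Wronskian of the
functions $L\gv$, $L\in S$.

We work in the variable $w=x+iy=\log z$. Put $\Fv(w)=\fv(e^w)$ and
$U=\log\|\Fv\|$. For a $2\pi i$-periodic function $u$, let $\av u(x)$ be its
mean over a period on the line $\Ree w=x$. Then
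\[
 t(x):=T(e^x)=\av U(x),\qquad m_k(e^x)=\av{\Lambda(\Fv)}(x)+O(1).
\]
The function $t$ is positive, smooth, convex, increasing and unbounded, and
$t(x)=O(e^x)$ as $x\to-\infty$.

Given a disk $D(w_0,R\ell)$, let $h=\Ree H$ be the least harmonic majorant
of $U$ in it, where $H$ is holomorphic. We call
\begin{equation}\label{eq:local}
 \gv(\zeta)=(e^{-H}\Fv)(w_0+\ell\zeta),\qquad\zeta\in D_R,
\end{equation}
the \emph{local representation} in this disk, at scale $\ell$. It satisfies
$\|\gv\|\le1$. A Wronskian of $j$ linear forms in $\gv$ equals
$\ell^{j(j-1)/2}e^{-jH}$ times the corresponding Wronskian for $\Fv$.

\subsection{A choice of radii}

The following lemma replaces P\'olya peaks and allows any rate of growth.

\begin{lem}\label{lem:peaks}
For each $X$, let $x_0$ be a point where $t(x)(X-x)^5$ attains its maximum
on $(-\infty,X)$, and put $\lambda=X-x_0$. Then
\begin{equation}\label{eq:peak}
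 t(x)\le t(x_0)\Bigl(1+\frac{x_0-x}\lambda\Bigr)^{-5},\qquad x<X.
\end{equation}
As $X\to\infty$, we have $x_0\to\infty$ and $\lambda^{-5}=o(t(x_0))$. For
large $X$,
\begin{equation}\label{eq:peak2}
 \lambda\le10x_0,\qquad t'(x_0)-t'(x_0-\lambda)\ge3t(x_0)/\lambda.
\end{equation}
\end{lem}
\begin{proof}
Inequality \eqref{eq:peak} restates the definition of $x_0$. Given $a$,
choose $b$ with $t(b)>2\sup_{x\le a}t(x)(1+a-x)^5$. For $x\le a$ and large
$X$,
\[
 t(x)(X-x)^5\le t(x)(1+a-x)^5(X-a)^5<t(b)(X-b)^5.
\]
Hence $x_0\to\infty$. Taking $x=x_0-1$ in \eqref{eq:peak} gives
$\lambda^{-5}\le t(x_0)/t(x_0-1)=o(t(x_0))$. At the maximum,
$t'(x_0)=5t(x_0)/\lambda$. By convexity, $t'(x_0)\ge t(x_0)/(2x_0)$ for
large $X$, and $t'(x_0-\lambda)\le2t(x_0)/\lambda$. This proves
\eqref{eq:peak2}.
\end{proof}

\subsection{Wronskians and logarithmic derivatives}

Let $\partial=\frac12(\partial_x-i\partial_y)$. Suppose that
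$y_1,\ldots,y_{n+1}$ are linearly independent holomorphic functions. Put
$W_0=1$, $W_j=W(y_1,\ldots,y_j)$ and
$\alpha_j=W_j'/W_j-W_{j-1}'/W_{j-1}$. The monic operator of order $j$
annihilating $y_1,\ldots,y_j$ has the classical factorization
\begin{equation}\label{eq:factor}
 y\longmapsto\frac{W(y_1,\ldots,y_j,y)}{W_j}
 =(\partial-\alpha_j)\cdots(\partial-\alpha_1)y.
\end{equation}

The next two results are needed only in Section~\ref{sec:gap}. In both,
$s_\nu\to\infty$.

\begin{lem}[{\cite[Lemma~2.4 and Step~2 of its proof]{EZ26}}]\label{lem:logder}
Let $h_\nu$ be holomorphic in a domain, and suppose that
$s_\nu^{-1}\log|h_\nu|\to u$ in $L^1_{\loc}$, where $u\not\equiv-\infty$ is
subharmonic. Then $u\in W^{1,1}_{\loc}$ and, locally in measure,
\[
 s_\nu^{-1}h_\nu'/h_\nu\to2\partial u,\qquad
 s_\nu^{-j-1}(h_\nu'/h_\nu)^{(j)}\to0\quad(j\ge1).
\]
\end{lem}

\begin{lem}[{\cite[Proposition~4.1]{EZ26}}]\label{lem:compact}
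Let $\gv_\nu\colon D_{32}\to\C^{n+1}$ be holomorphic, with
$s_\nu^{-1}\log\|\gv_\nu\|$ uniformly bounded above. Suppose that the
Wronskian of $\gv_\nu$ is a monic polynomial of degree $o(s_\nu)$. Let
$\partial^{n+1}+\sum_{q=1}^{n+1}b_{q,\nu}\partial^{n+1-q}$ be the operator
annihilating the components of $\gv_\nu$. Then, along a subsequence, each
$b_{q,\nu}/s_\nu^q$ converges locally in measure on $D_4$ to a holomorphic
function.
\end{lem}

\section{Estimates for spaces of polynomials}\label{sec:poly}

Let $V\subset\C[z]$ have dimension $n+1$, and let $a_1,\ldots,a_M$ be the
zeros of its Wronskian, with multiplicity. For a finite set $I$ of
nonnegative integers, put
\[
 \wt I=\sum_{i\in I}i-\binom{\#I}2,\qquad
 \gamma(I)=\frac{\prod_{i,j\in I,\ i<j}(j-i)}{\prod_{i\in I}i!}.
\]
The Wronskian of the monomials $z^i/i!$, $i\in I$, is
$\gamma(I)z^{\wt I}$.

\begin{lem}[{\cite{KP26}, \cite[Lemma~3.4]{EZ26}}]\label{lem:KP}
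Let $a\notin\{a_1,\ldots,a_M\}$, and let $\psi_0,\ldots,\psi_n$ be the basis
of $V$ with $\psi_j^{(i)}(a)=\delta_{ij}$ for $0\le i,j\le n$. For every set
$R$ of $n+1$ nonnegative integers,
\[
 \gamma(R)\,\bigl|\det(\psi_j^{(i)}(a))_{i\in R,\ 0\le j\le n}\bigr|
 \le e_{\wt R}\bigl(|a-a_1|^{-1},\ldots,|a-a_M|^{-1}\bigr),
\]
where $e_m$ is the $m$th elementary symmetric polynomial.
\end{lem}

In \cite{EZ26} the set $R$ is encoded by a partition $\tau$ of $m=\wt R$,
and the determinant is expressed as a sum of products of $m$ factors
$(a-a_i)^{-1}$. The coefficients are bounded by $m!$ in the statement of
that lemma, and by $m!/f^\tau$ in Step~3 of its proof. Here $f^\tau$ is the
number of standard tableaux of shape $\tau$. We use the second bound,
together with the Frobenius formula $f^\tau/m!=\gamma(R)$.

Put $B(a)=\sum_{i=1}^M|a-a_i|^{-1}$. For $k=1$, the next estimate is
essentially \cite[Proposition~3.6]{EZ26}. What matters for us is that the
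exponent is $|z|B(a)$ and not $k|z|B(a)$.

\begin{prop}\label{prop:minors}
Suppose that the members of $V$ have degree at most $N$. If
$a\notin\{a_1,\ldots,a_M\}$, $q_1,\ldots,q_k\in V$ and $|z|\le1$, then
\[
 |W(q_1,\ldots,q_k)(a+z)|\le C_n(N+1)^ke^{|z|B(a)}
 \prod_{j=1}^k\max_{0\le i\le n}|q_j^{(i)}(a)|.
\]
\end{prop}
\begin{proof}
By multilinearity, it suffices to consider the functions $\psi_j$, $j\in J$,
where $J\subset\{0,\ldots,n\}$ and $\#J=k$. By Taylor's formula and the
Cauchy--Binet formula, their Wronskian at $a+z$ is
\[
 \sum_I\det\bigl(\psi_j^{(i)}(a)\bigr)_{i\in I,\ j\in J}\,\gamma(I)z^{\wt I},
\]
where $I$ runs over the $k$-element subsets of $\{0,\ldots,N\}$. Let
$J'=\{0,\ldots,n\}\setminus J$. If $I$ meets $J'$, the determinant has a
zero row. Otherwise it equals, up to sign, the determinant in
Lemma~\ref{lem:KP} with $R=I\cup J'$. In that case
\[
 \wt R=\wt I-\wt J\le\wt I,\qquad
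 \gamma(I)\le\gamma(R)\prod_{j\in J'}j!.
\]
Hence each term has modulus at most
\[
 C_n|z|^{\wt R}e_{\wt R}\bigl(|a-a_1|^{-1},\ldots,|a-a_M|^{-1}\bigr)
 \le C_n\prod_{i=1}^M\Bigl(1+\frac{|z|}{|a-a_i|}\Bigr)\le C_ne^{|z|B(a)}.
\]
There are at most $(N+1)^k$ terms.
\end{proof}

\section{The local estimate}\label{sec:local}

In the following proposition, the number of hyperplanes affects only the
threshold $s_0$.

\begin{prop}\label{prop:local}
There is $s_0=s_0(n,\#A)$ with the following property. Let $\gv$ be
holomorphic in $D_{10}$ with $\|\gv\|\le1$. If $s\ge s_0$ and
\begin{equation}\label{eq:hyp}
 \max_{|z|\le1}|W_S(\gv)(z)|\ge e^{-ks}\qquad\text{for every }S\in\Ak,
\end{equation}
then
\[
 \int_{D_1}\Lambda(\gv)\dA\le Cs\log\frac{e(n+1)}k.
\]
\end{prop}
\begin{proof}
We shall prove that
\begin{equation}\label{eq:tail}
 \area\{a\in D_1:\Lambda(\gv(a))>Ks\}\le C\,\frac{n+1}k\,e^{-K/12},
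 \qquad K\ge14.
\end{equation}
The proposition follows by integration in $K$, using the trivial bound $\pi$
for $K\le14+12\log((n+1)/k)$. Fix $K\ge14$ and put
\[
 N=\lceil2Ks\rceil,\qquad\delta=3e^{-K/12}<1.
\]
Below, ``for large $s$'' refers to a threshold depending only on $n$ and
$\#A$.

\step{Step 1. Polynomial approximation.}
The Taylor polynomial $\pv^0$ of $\gv$ of degree $N$ satisfies
$\|\gv-\pv^0\|\le2^{-N}$ in $D_5$. This error may be much larger than
$e^{-ks}$, so a correction is needed to retain \eqref{eq:hyp}.

Let $z_S$ be a point where the maximum in \eqref{eq:hyp} is attained. Let
$\mathcal B$ be the ball of vector polynomials $\qv$ of degree at most $n$
with $\sup_{D_5}\|\qv\|\le C_n2^{-N}$. For a suitable $C_n$, it contains the
Taylor polynomial of degree $n$ of $\gv-\pv^0$ at each $z_S$. Hence each
function
\[
 \Pi_S(\qv)=W_S(\pv^0+\qv)(z_S)
\]
is a polynomial of degree at most $k$ on $\mathcal B$, with
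$\max_{\mathcal B}|\Pi_S|\ge e^{-ks}$. By scaling and compactness,
\[
 \max_{\mathcal B}\prod_S|\Pi_S|\ge2c'\prod_S\max_{\mathcal B}|\Pi_S|,
\]
where $c'>0$ depends only on $n$ and $\#A$. So for some $\qv\in\mathcal B$,
the vector $\pv=\pv^0+\qv$ satisfies $|W_S(\pv)(z_S)|>c'e^{-ks}$ for all $S$
simultaneously. After a small change of $\qv$, the components of $\pv$ are
linearly independent. For large $s$, they have degree at most $N$, and
\begin{equation}\label{eq:approx}
 \|\gv-\pv\|\le e^{-Ks}\quad\text{in }D_5.
\end{equation}

\step{Step 2. A lower bound in small disks.}
Fix $a\in D_1$ and $S\in\Ak$. Let $M(r)$ be the maximum of $|W_S(\pv)|$ on
$|z-a|\le r$. Then $M(2)\ge c'e^{-ks}$, and $M(3)\le C_n$ by Cauchy's
estimates. The three circles theorem gives
\[
 M(2)\le M(\delta)^\theta M(3)^{1-\theta},\qquad
 \theta=\frac{\log(3/2)}{\log(3/\delta)}.
\]
Since $1/\log(3/2)<3$, for large $s$ we obtain
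\begin{equation}\label{eq:three}
 \log M(\delta)\ge-3ks\log(3/\delta)=-kKs/4.
\end{equation}

\step{Step 3. The exceptional set.}
Let $B$ be the function of Section~\ref{sec:poly} for the span of the
components of $\pv$. For $L\in A$, let $B_L(a)$ be the sum of
$|a-\zeta|^{-1}$ over the zeros $\zeta$ of $L\pv$. Then
$|(L\pv)^{(i)}|\le B_L^i|L\pv|$ away from these zeros. Since
$\int_{D_1}|a-\zeta|^{-1}\dA(a)\le2\pi$ for every $\zeta$,
\begin{equation}\label{eq:intB}
 \int_{D_1}B\dA\le2\pi(n+1)N,\qquad\int_{D_1}B_L\dA\le2\pi N.
\end{equation}
For large $s$, it follows that $B_L\le e^{Ks/(4n)}$ for all $L\in A$,
outside a subset of $D_1$ of area at most $e^{-K/12}$.

Suppose that $a$ lies outside this subset, $B(a)<\infty$, and
$\Lambda(\gv(a))>Ks$. By \eqref{eq:approx}, there is $S\in\Ak$ with
$|L\pv(a)|\le2e^{-Ks}$ for all $L\in S$. Hence
$|(L\pv)^{(i)}(a)|\le2e^{-3Ks/4}$ for $L\in S$ and $0\le i\le n$.
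Proposition~\ref{prop:minors} and \eqref{eq:three} give
\[
 e^{-kKs/4}\le C_n(2N+2)^ke^{-3kKs/4}e^{\delta B(a)}.
\]
For large $s$ this forces $\delta B(a)\ge kKs/4$, that is,
$B(a)\ge kKs\,e^{K/12}/12$. As $N\le3Ks$, Chebyshev's inequality and
\eqref{eq:intB} prove \eqref{eq:tail}.
\end{proof}

\section{The logarithmic upper bound}\label{sec:upper}

Let $x_0,\lambda$ be as in Lemma~\ref{lem:peaks}, and put
$\ell=\min\{\lambda,1\}/100$. Considering the cases $\lambda\le1$ and
$\lambda>1$ separately, we obtain
\begin{equation}\label{eq:growth}
 t(x)\le Ct(x_0)\Bigl(1+\frac{|x-x_0|}\ell\Bigr)^{-5}
 \quad(-3\le x-x_0\le50\ell),\qquad\ell^{-5}=o(t(x_0)).
\end{equation}
We now verify \eqref{eq:hyp} in disks of size $\ell$.

\begin{lem}\label{lem:lower}
For large $X$ there is a continuous $2\pi$-periodic function
$s(y)\ge t(x_0)$, with mean at most $Ct(x_0)$, such that the following holds
for every real $y$. The local representation $\gv$ in
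$D(x_0+\ell+iy,10\ell)$, at scale $\ell$, satisfies \eqref{eq:hyp} with
$s=s(y)$.
\end{lem}
\begin{proof}
\step{Step 1. Nonnegative functions associated with the Wronskians.}
Let $U^*(w)$ be the mean of $U$ over the circle of radius $\ell$ about $w$.
This function is subharmonic and periodic, $U^*\ge U$, and
$0\le\av{U^*}(x)\le t(x+\ell)$. Apply Cauchy's estimates to the local
representation in $D(w,\ell)$, for which $h(w)=U^*(w)$. They show that
\[
 V_S:=kU^*-\log\bigl|\ell^{k(k-1)/2}W_S(\Fv)\bigr|+C_n\ge0
\]
everywhere, for a suitable $C_n$. By non-degeneracy, $W_S(\Fv)$ is a nonzero
entire function of $e^w$. Jensen's formula therefore gives
\begin{equation}\label{eq:meanV}
 \av{V_S}(x)\le kt(x+\ell)+O(\log(1/\ell)),\qquad x\ge0.
\end{equation}

\step{Step 2. A test function supported in a sector.}
Put $w_0=x_0+\ell+iy$ and $\xi+i\eta=w_0+3\ell-w$. Fix a smooth function
$\chi\ge0$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Define
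\[
 \psi(w)=\chi(\xi)(\xi^2-\eta^2)^2\quad\text{if }|\eta|<\xi,
 \qquad\psi(w)=0\quad\text{otherwise}.
\]
This is a nonnegative, compactly supported $C^{1,1}$ function. In the part
of the sector where $\xi\le1$ we have $\Delta\psi=8(\xi^2+\eta^2)$. In
particular, $\Delta\psi\ge32\ell^2$ on $D(w_0,\ell)$. For $1\le\xi\le2$ we
have $|\Delta\psi|\le C$.

Since $\log|W_S(\Fv)|$ and $U^*$ are subharmonic,
\[
 \int V_S\,\Delta\psi\dA\le k\sigma(y),\qquad
 \sigma(y):=\int U^*\Delta\psi\dA\ge0.
\]
Using $V_S\ge0$ and \eqref{eq:meanV}, we get
\[
 32\ell^2\int_{D(w_0,\ell)}V_S\dA
 \le k\sigma(y)+Ckt(x_0+5\ell-1)+O(\log(1/\ell)).
\]
By \eqref{eq:growth}, for large $X$ and all $S$,
\begin{equation}\label{eq:boxV}
 \frac1{\pi\ell^2}\int_{D(w_0,\ell)}V_S\dA
 \le Ck\bigl(\ell^{-4}\sigma(y)+t(x_0)\bigr).
\end{equation}
The right side does not depend on $S$.

The function $\Psi(\xi)=\int\psi\,\mathrm d\eta=\frac{16}{15}\chi(\xi)\xi^5$,
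$\xi\ge0$, satisfies $|\Psi''|\le C\xi^3$. Averaging in $y$ and using
\eqref{eq:growth} again, we find
\begin{equation}\label{eq:sigma}
\begin{split}
 \frac1{2\pi}\int_0^{2\pi}\sigma(y)\,\mathrm dy
 &=\int_0^2\av{U^*}(x_0+4\ell-\xi)\,\Psi''(\xi)\,\mathrm d\xi\\
 &\le Ct(x_0)\int_0^\infty\frac{\xi^3\,\mathrm d\xi}{(1+\xi/\ell)^5}
 \le C\ell^4t(x_0).
\end{split}
\end{equation}

\step{Step 3. The local representation.}
Let $h$ be the least harmonic majorant of $U$ in $D(w_0,10\ell)$. At
$w=w_0+\ell\zeta$ we have
\[
 \log|W_S(\gv)(\zeta)|\ge-V_S(w)-k(h-U)(w).
\]
As $h-U$ is superharmonic, its mean over $D(w_0,\ell)$ is at most
$\tau(y):=h(w_0)-U(w_0)$. The mean of $\tau$ over a period is at most
$t(x_0+11\ell)\le Ct(x_0)$. By \eqref{eq:boxV} and \eqref{eq:sigma}, we can
take $s(y)=C(\ell^{-4}\sigma(y)+\tau(y)+t(x_0))$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
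For large $X$ we have $s(y)\ge t(x_0)\ge s_0$. The function $\Lambda$ is
unchanged when its argument is multiplied by a scalar. Hence
Proposition~\ref{prop:local} and Lemma~\ref{lem:lower} give
\[
 \frac1{\pi\ell^2}\int_{D(x_0+\ell+iy,\ell)}\Lambda(\Fv)\dA
 \le Cs(y)\log\frac{e(n+1)}k.
\]
Average over $y$. The left side becomes a weighted average of
$m_k(e^x)+O(1)$ over $x_0\le x\le x_0+2\ell$, and $t(x)\ge t(x_0)$ in this
interval. So for some $x\ge x_0$,
\[
 m_k(e^x)\le C\,t(x)\log\frac{e(n+1)}k+O(1).
\]
Since $x_0\to\infty$, the assertion follows.
\end{proof}

\section{The case of equality in Cartan's bound}\label{sec:gap}

Put $k'=n+1-k$. In this section we prove that $\DD(n,k)<(n+1)/k$ when
$k\ne k'$.

\subsection{Rigidity of extremal limits}

\begin{lem}\label{lem:rigid}
Let $k\ne k'$. Let $\gv_\nu$ be holomorphic in $D_{100}$ with
$\|\gv_\nu\|\le1$, and let $s_\nu\to\infty$. Suppose that
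\[
 s_\nu^{-1}\log\|\gv_\nu\wedge\gv_\nu'\wedge\cdots\wedge\gv_\nu^{(j-1)}\|
 \to u_j\quad\text{in }L^1_{\loc}(D_{100}),\qquad1\le j\le n+1,
\]
where the $u_j$ are subharmonic, $u_{n+1}$ is harmonic, and
\begin{equation}\label{eq:extremal}
 u_j=ju_1-\frac{(j-k')^+}k\bigl((n+1)u_1-u_{n+1}\bigr).
\end{equation}
Then $u_1$ is harmonic in $D_4$.
\end{lem}
\begin{proof}
\step{Step 1. Normalization.}
In $D_{64}$, write the Wronskian of $\gv_\nu$ as $P_\nu e^{(n+1)H_\nu}$,
where $P_\nu$ is a monic polynomial with zeros in $D_{64}$. Since $u_{n+1}$
is harmonic, $\deg P_\nu=o(s_\nu)$, and so $s_\nu^{-1}\log|P_\nu|\to0$ in
$L^1_{\loc}$. Therefore $s_\nu^{-1}\Ree H_\nu\to u_{n+1}/(n+1)$ locally
uniformly in $D_{64}$. Replace $\gv_\nu$ by $e^{-H_\nu}\gv_\nu$. Now
Lemma~\ref{lem:compact} applies, \eqref{eq:extremal} still holds with
$u_{n+1}=0$, and $u_1$ has changed by a harmonic function.

Let $W_{j,\nu}$ be the Wronskian of the first $j$ components of $\gv_\nu$.
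The function
\[
 \log\|\gv_\nu\wedge\cdots\wedge\gv_\nu^{(j-1)}\|-\log|W_{j,\nu}|
\]
is nonnegative. Its average over all changes of coordinates in $SU(n+1)$ is
a finite constant, because this group acts transitively on $j$-planes. After
such a change of coordinates, depending on $\nu$, these functions are
bounded in $L^1(D_4)$ for all $j$. Thus
$s_\nu^{-1}\log|W_{j,\nu}|\to u_j$ in $L^1(D_4)$.

\step{Step 2. The limiting equation.}
Put $a=2\partial u_1$ and $u_0=0$. By \eqref{eq:extremal}, the function
$2\partial(u_j-u_{j-1})$ equals $a$ for $j\le k'$, and $-k'a/k$ for $j>k'$.
Expand \eqref{eq:factor} with $j=n+1$ and apply Lemma~\ref{lem:logder}. All
terms containing a derivative of some $\alpha_i$ disappear in the limit.
Hence the normalized coefficients $b_{q,\nu}/s_\nu^q$ converge in measure to
the coefficients of the polynomial
\[
 (Y-a)^{k'}(Y+k'a/k)^k.
\]
By Lemma~\ref{lem:compact}, these coefficients agree almost everywhere in
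$D_4$ with holomorphic functions. The same is then true of the second and
third power sums of the roots, which are
\[
 k'(1+k'/k)\,a^2\qquad\text{and}\qquad k'(1-k'^2/k^2)\,a^3.
\]
Since $k\ne k'$, both $a^2$ and $a^3$ are holomorphic. So $a$ is
holomorphic, and $\Delta u_1=2\bar\partial a=0$.
\end{proof}

\subsection{Comparison of the associated curves}

Let $f$ be transcendental, so that $x=o(t(x))$ as $x\to\infty$. Write
$\Lambda=\Lambda(\Fv)$ and
\[
 U_j=\log\|\Fv\wedge\cdots\wedge\Fv^{(j-1)}\|,\qquad
 \Theta=(n+1)U-k\Lambda-U_{n+1}.
\]

\begin{lem}\label{lem:assoc}
There is a periodic function $\EE\ge0$ such that
\begin{equation}\label{eq:assoc}
 -\EE\le jU-(j-k')^+\Lambda-U_j\le\Theta+\EE,\qquad1\le j\le n+1,
\end{equation}
almost everywhere, and $\av\EE(x)=o(t(x_0))$ as $X\to\infty$, uniformly for
$x_0-2\lambda\le x\le x_0+\lambda/2$.
\end{lem}
\begin{proof}
For an ordered basis $L_1,\ldots,L_{n+1}$ contained in $A$, put
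$y_i=L_i\Fv$ and $W_j=W(y_1,\ldots,y_j)$. Let $\EE_0$ be the sum of
$\log^+|W_j/(W_{j-1}y_j)|$ over all $j$ and all such bases. Then
\begin{equation}\label{eq:chain}
 \log|W_j|\le\log|W_{j-1}|+\log|y_j|+\EE_0.
\end{equation}
At a given point, choose the basis so that its last $k$ members realize the
maximum in the definition of $\Lambda$. Then $\log|y_i|\le U$ for all $i$,
and $\log|y_i|\le U-\Lambda$ for $i>k'$.

Any $j$ of the $y_i$ include at least $(j-k')^+$ with $i>k'$. Applying
\eqref{eq:chain} to all reorderings of the basis gives the first inequality
in \eqref{eq:assoc}, with $\EE=(n+1)\EE_0+O(1)$. Applying it to the given
order gives
\[
 U_{n+1}\le U_j+(n+1-j)U-\min\{k,n+1-j\}\Lambda+\EE,
\]
which is the second inequality.

The quotients in $\EE_0$ do not change when $\Fv$ is divided by its first
coordinate. After this division, \eqref{eq:factor} expresses them as
polynomials in finitely many functions $g^{(i)}/g$, where each $g$ is a
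polynomial in $z$, the ratios $f_j/f_0$ and their derivatives. For $x\le1$,
we have $\av{\EE_0}(x)=O(1+|x|)$. For $r=e^x>e$, we use the lemma on the
logarithmic derivative with two radii (see \cite[Lemma~2.3]{EZ26}):
\[
 m(r,g^{(i)}/g)=O\Bigl(\log^+T(\varrho,g)+\log\varrho
 +\log^+\frac1{\varrho-r}\Bigr),\qquad r<\varrho.
\]
Apply it first to bound $T(\varrho,g)$ in terms of $T(\cdot,f)$, and then to
$g$, keeping all radii below $\exp(x_0+3\lambda/4)$. By \eqref{eq:peak},
throughout the stated interval,
\[
 \av\EE(x)=O\bigl(\log t(x_0)+x_0+\lambda+\log^+(1/\lambda)\bigr).
\]
This is $o(t(x_0))$ by Lemma~\ref{lem:peaks}.
\end{proof}

\subsection{Proof of the strict inequality}

\begin{prop}\label{prop:gap}
If $n+1\ne2k$, then $\DD(n,k)<(n+1)/k$.
\end{prop}
\begin{proof}
Suppose not. For each $\varepsilon\in(0,1)$, choose $f$ and $A$ with
$k\delta_k>n+1-\varepsilon$. Then $\delta_k>1$. A rational curve satisfies
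$m_k\le T+O(1)$, so $f$ is transcendental.

\step{Step 1. Estimates in a strip.}
By the choice of $f$,
\[
 \av\Theta(x)+\av{U_{n+1}}(x)\le\varepsilon t(x)+O(1)
\]
for all real $x$. The convex function $\av{U_{n+1}}$ is bounded below by
$-O(1+|x|)$. Also $\Theta\ge-\EE$, by \eqref{eq:assoc} with $j=n+1$. Hence,
for large $X$ and $x_0-2\lambda\le x\le x_0+\lambda/2$,
Lemmas~\ref{lem:peaks} and~\ref{lem:assoc} give
\begin{equation}\label{eq:strip}
 \av{|\Theta|+\EE}(x)+|\av{U_{n+1}}(x)|\le C\varepsilon t(x_0),\qquad
 t(x)+\av\Lambda(x)\le C_nt(x_0).
\end{equation}

\step{Step 2. A choice of a disk.}
Let $\mu$ and $\mu_W$ be the Riesz measures of $U$ and $U_{n+1}$. Put
$\ell=\lambda/1000$ and $D'=D(w_0,100\ell)$. We average over $w_0$ in the
rectangle
\[
 x_0-\lambda-\ell\le\Ree w_0\le x_0+\ell,\qquad0\le\Imm w_0\le2\pi.
\]
The $\mu$-mass of one period of the strip $x_0-\lambda\le\Ree w\le x_0$ is
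$t'(x_0)-t'(x_0-\lambda)$. By \eqref{eq:peak2}, the average of
$\mu(D(w_0,\ell))$ is therefore at least $ct(x_0)$.

The Riesz mass of a subharmonic function in $D'$ is at most its mean over
$|w-w_0|=100e\ell$ minus its value at $w_0$. Thus \eqref{eq:strip} shows
that the average of
\[
 Z(w_0)=t(x_0)+\mu(D')+\frac{\mu_W(D')}\varepsilon
 +\frac1{\ell^2}\int_{D'}\Bigl(\Lambda+\frac{|\Theta|+\EE}\varepsilon\Bigr)\dA
\]
is at most $C_nt(x_0)$. We can therefore choose $w_0$ so that
\begin{equation}\label{eq:choice}
 s:=\mu(D(w_0,\ell))\ge c_nZ(w_0).
\end{equation}
Taking $X$ large, we also have $s\ge1/\varepsilon$ and
$|\log\ell|\le\varepsilon s$.

\step{Step 3. Passage to the limit.}
Let $\gv$ be the local representation in $D'$ at scale $\ell$, and put
\[
 u_{j,\varepsilon}=s^{-1}\log\|\gv\wedge\cdots\wedge\gv^{(j-1)}\|.
\]
By \eqref{eq:choice}, the function $-u_{1,\varepsilon}$ is the Green
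potential in $D_{100}$ of a measure of mass at most $C_n$. This measure has
mass one on $D_1$. By \eqref{eq:assoc} and \eqref{eq:choice}, the functions
$s^{-1}\Lambda(\gv)$ are bounded in $L^1(D_{100})$, and
\[
 u_{j,\varepsilon}-ju_{1,\varepsilon}+(j-k')^+s^{-1}\Lambda(\gv)\to0
 \quad\text{in }L^1(D_{100})\text{ as }\varepsilon\to0.
\]
So the subharmonic functions $u_{j,\varepsilon}$ are bounded in $L^1$. Along
a sequence $\varepsilon\to0$, they converge in $L^1_{\loc}$ to subharmonic
functions $u_j$ satisfying \eqref{eq:extremal}. The function $u_{n+1}$ is
harmonic, since $\mu_W(D')\le C_n\varepsilon s$. The Riesz mass of $u_1$ on
$\overline D_1$ is at least one. This contradicts Lemma~\ref{lem:rigid}.
\end{proof}

\section{Sharpness and examples}\label{sec:examples}

In all the examples, $A$ consists of the coordinate hyperplanes.

\subsection{The middle dimension}

If $n+1=2k$, take the curve with coordinates $z^je^z$ and $z^je^{-z}$,
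$0\le j<k$. Then
\[
 \log\|\fv\|=|\Ree z|+O(\log r),\qquad\Lambda(\fv)=2|\Ree z|+O(\log r).
\]
Hence $\delta_k=2$. Together with \eqref{eq:cartan} and
Proposition~\ref{prop:gap}, this proves Theorem~\ref{thm:gap}.

\subsection{The logarithmic lower bound}

The curve $(e^z,1,z,\ldots,z^{n-1})$ has $\delta_k\ge\delta_n=1$. So
Theorem~\ref{thm:main} is completed by the following statement.

\begin{prop}
If $q=\lfloor(n+1)/k\rfloor$ is sufficiently large, then
$\DD(n,k)\ge c\log q$.
\end{prop}
\begin{proof}
Put $G(z)=\prod_{m\ge1}(1-4^{-m}z)^{2^m}$. Then
\[
 \log|G(z)|\le\sum_{m\ge1}2^m\log(1+4^{-m}|z|)\le C|z|^{1/2}.
\]
If $|4^{-m}z-1|\le\epsilon\le1/2$ for some $m\ge1$, separating the $m$th
factor gives
\[
 \log|G(z)|\le\bigl(C-\tfrac12\log(1/\epsilon)\bigr)|z|^{1/2}.
\]
Choose an $\epsilon$-net $c_1,\ldots,c_q$ in the annulus $1\le|z|\le4$, with
$\epsilon=Cq^{-1/2}$. For $|z|\ge4$, some $4^{-m}z$ with $m\ge1$ lies in this
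annulus. Consequently, for large $q$,
\begin{equation}\label{eq:net}
 \min_j\log|G(z/c_j)|\le-c|z|^{1/2}\log q,\qquad|z|\ge4.
\end{equation}

Set $f_i(z)=z^iG(z/c_{j(i)})$ for $0\le i\le n$, where each value of $j$ is
used at least $k$ times. These functions vanish to different orders at the
origin, so they are linearly independent. Removing common zeros can only
decrease the characteristic, and thus $T(r)\le Cr^{1/2}+O(\log r)$. The
circular means of $\log\|\fv\|$ are nonnegative, since $f_0(0)=1$. By
\eqref{eq:net}, $m_k(r)\ge cr^{1/2}\log q-O(\log r)$.
\end{proof}

\subsection{Three deficient points in the plane}

We first construct a subharmonic function of order two that is negative on
almost three quarters of every circle. Put $h(z)=\Imm z^2$ and $\beta=1/10$.

\begin{lem}\label{lem:comb}
There are a continuous subharmonic function $v$ on $\C$ and a closed set
$\Omega\subset\C\setminus\{0\}$ with the following properties:
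\begin{enumerate}
\item $v(e^\beta z)=e^{2\beta}v(z)$;
\item $\Omega$ meets every circle $|z|=r$ in a set of angular measure at
most $1/10$;
\item $v(z)\le-2|z|^2$ outside $\Omega$ and the first quadrant.
\end{enumerate}
\end{lem}
\begin{proof}
Fix $a\in(0,1)$. For $w=10e^{u+i\theta}$, $|\theta|\le\pi$, put
\[
 \phi(w)=\begin{cases}
 \max\{u,-1\},&u\le0,\\
 \cosh(\pi\theta/a)\sin(\pi u/a),&0\le u\le a,\\
 0,&u\ge a,
 \end{cases}
\]
and put $\phi(0)=-1$. This function is Lipschitz and piecewise harmonic. The
jumps of $\partial_u\phi$ at $u=-1$, $u=0$ and $u=a$ are positive. Hence
$\phi$ is subharmonic off the segment $\Gamma=[-10e^a,-10]$. On $\Gamma$,
the measure $\Delta\phi$ has bounded density with respect to length. Outside
the annulus $R=\{10\le|w|\le10e^a\}$, we have $\phi\le0$.

Let $v_0=h$ in the first quadrant and $v_0=0$ elsewhere. This function is
subharmonic. In the variable $w=x+iy$, its Laplacian has density $2e^{2x}$
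on the lines $y\in2\pi\Z$. Define
\[
 v_1(e^w)=v_0(e^w)+\epsilon\sum_{\omega\in\beta\Z+2\pi i\Z}
 e^{2\Ree\omega}\phi(w-\omega).
\]
The sum is locally finite. The negative part of its Laplacian lies on the
same lines and has density $O(e^{2x})$. So for small $\epsilon>0$, depending
on $a$, the function $v_1$ is subharmonic in $\C\setminus\{0\}$. It
satisfies (1), and therefore extends continuously and subharmonically to the
origin.

Let $\Omega$ be the image of the annuli $R+\omega$ under the exponential
map. A vertical line meets a bounded number of these annuli modulo $2\pi i$,
each in a set of length at most $C\sqrt a$. This gives (2) when $a$ is
small. If $e^w\notin\Omega$, all terms of the sum are nonpositive. For the
lattice point $\omega$ nearest to $w$, we have $|w-\omega|<10/e$ and
$\Ree\omega\ge x-\beta$, so its term is at most $-e^{2x}/2$. Thus
$v=4v_1/\epsilon$ satisfies (3).
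\end{proof}

We use the approximation theorem of Yulmukhametov \cite{Yul85} in the
following form. For every subharmonic function $v$ of finite order in $\C$,
there is an entire function $g\not\equiv0$ such that
$\log|g|=v+O(\log|z|)$ as $z\to\infty$ outside a union of disks with finite
sum of radii.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $v$ be given by Lemma~\ref{lem:comb}, and choose $g$ as above. The
exceptional disks meet $|z|=r$ in a set of angular measure $o(1)$. By the
maximum principle, $\log|g|\le O(r^2)$ on the whole circle. Put
\[
 f=(e^{-iz^2}:e^{iz^2}:g).
\]
The logarithms of the moduli of the first two coordinates are $h$ and $-h$.
On more than half of each large circle, $|g|\le e^{-3r^2/2}$. No nontrivial
combination of $e^{\pm iz^2}$ has this property, so $f$ is linearly
non-degenerate.

Let $T_0(r)$ be the mean of $\max\{|h|,v\}$ over $|z|=r$. Then
$T(r)=T_0(r)+o(r^2)$. The function $T_0$ is positive and nondecreasing, and
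$T_0(e^\beta r)=e^{2\beta}T_0(r)$. Hence $f$ has order two, and the minimum
$t_-$ and the maximum $t_+$ of $T_0(r)/r^2$ satisfy
\[
 t_+\le e^{2\beta}t_-<\tfrac54t_-.
\]

Let $a_1=(1:0:0)$, $a_2=(0:1:0)$ and $a_3=(0:0:1)$. Outside $\Omega$ and the
exceptional disks, we have $-\log\dist(f,a_1)=2h+O(1)$ in the third
quadrant, and $-\log\dist(f,a_2)=2|h|+O(1)$ in the second and fourth
quadrants. A full quadrant contributes $r^2/\pi$ to the circular mean of
$2|h|$, and $\Omega$ contributes at most $r^2/(10\pi)$. The proximity
functions therefore satisfy
\[
 m(r,a_1)\ge\Bigl(\frac{9}{10\pi}-o(1)\Bigr)r^2,\qquad
 m(r,a_2)\ge\Bigl(\frac{19}{10\pi}-o(1)\Bigr)r^2.
\]
Also $-\log\dist(f,a_3)=\log\|\fv\|-|h|+O(1)$, so that
$m(r,a_3)=T(r)-2r^2/\pi+O(1)$. Adding the three deficiencies, we obtain
\[
 \sum_{j=1}^3\delta(a_j,f)\ge\frac{14}{5\pi t_+}+1-\frac2{\pi t_-}
 \ge1+\frac6{25\pi t_-}>1.
\]
Since $m_2(r)=\sum_jm(r,a_j)+O(1)$, it follows that $\delta_2>1$.
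\end{proof}

\end{document}
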